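\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}

\begin{document}

\title[Small disks and harmonic one-forms]{Small disks and harmonic one-forms in mean convex Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbosa and Conrado proved a sharp inequality for the least area and the least boundary length of essential disks in a mean convex manifold of positive scalar curvature and dimension at most seven which maps to $\D^2\times T^n$ with nonzero degree. They described the equality case when the boundary is totally geodesic. We give a short proof of their theorem. The main point is that, in the equality case, stretching the metric along a harmonic one-form shows that the form is parallel. One use of Bochner's formula thus replaces the foliations and splitting theorems of earlier rigidity proofs, and the boundary need not be totally geodesic.
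\end{abstract}

\maketitle

\section{Introduction}

By the Gauss--Bonnet theorem, a positive lower bound for the curvature of a closed surface gives an upper bound for its area. The stable minimal hypersurfaces of Schoen and Yau \cite{SY79} carry this principle to higher dimensions. Bray, Brendle and Neves \cite{BBN} showed that in a closed $3$-manifold with scalar curvature at least $2$ and $\pi_2\neq0$, the least area of a non-contractible sphere is at most $4\pi$, with equality only for quotients of $\mathbb S^2\times\R$. Zhu \cite{Zhu} obtained the same bound, with model $\mathbb S^2\times\R^n$, for closed manifolds of dimension $n+2\le7$ which map to $\mathbb S^2\times T^n$ with nonzero degree.

In the presence of a boundary, disks take the place of spheres. Let $(M,g)$ be compact, with scalar curvature $R^M_g$ and boundary mean curvature $H^{\partial M}_g$. Write $\mathcal F_M$ for the family of immersed disks $\Sigma$ in $M$ such that $\partial\Sigma$ is a non-contractible loop in $\partial M$, and put
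\[
\mathcal A(M,g)=\inf_{\Sigma\in\mathcal F_M}|\Sigma|_g,
\qquad
\mathcal L(M,g)=\inf_{\Sigma\in\mathcal F_M}|\partial\Sigma|_g .
\]
Ambrozio \cite{Amb} proved that every mean convex $3$-manifold with $\mathcal F_M\ne\emptyset$ satisfies
\begin{equation}\label{main}
\frac12\inf R^M_g\,\mathcal A(M,g)+\inf H^{\partial M}_g\,\mathcal L(M,g)\le2\pi,
\end{equation}
and he characterized equality. In higher dimensions, the product of a hemisphere with a round sphere $\mathbb S^n$, $n\geq 2$, violates \eqref{main}, while the product of a convex spherical cap with a flat torus gives equality. Barbosa and Conrado \cite[Theorem 1.2]{BC} extended Ambrozio's result under a topological hypothesis suggested by the second example. We give a short proof of their theorem in the following stronger form.

\begin{theorem}\label{thm}
Let $(M,g)$ be a compact connected oriented Riemannian manifold of dimension $n+2$, where $3\le n+2\le7$, with $R^M_g>0$ and $H^{\partial M}_g\ge0$. Suppose that some map
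\[
F:(M,\partial M)\to(\D^2\times T^n,\partial\D^2\times T^n)
\]
has nonzero degree. Then $\mathcal F_M\neq\emptyset$ and \eqref{main} holds.

In the case of equality, the universal covering of $(M,g)$ is isometric to the product of Euclidean $\R^n$ with a disk $\Sigma_0$ of constant Gaussian curvature $\frac12\inf R^M_g$ whose boundary has constant geodesic curvature $\inf H^{\partial M}_g$.
\end{theorem}

In \cite{BC} the equality statement is made for totally geodesic $\partial M$, so that $\partial\Sigma_0$ is a geodesic. It is obtained there by doubling $M$ and quoting Zhu's rigidity theorem. The proof of the latter builds a constant mean curvature foliation and solves a prescribed mean curvature problem at every level of a minimal slicing. Weighted free boundary foliations are used for related rigidity results by Wang \cite{Wang}.

The work closest to ours is that of Gromov and Zhu \cite[Theorems 1.1 and 1.3]{GZ}; see also \cite[Section 5.2]{BZ} for closed manifolds. They avoid foliations by enlarging the metric and correcting the curvature with a warping function. By varying a Robin eigenvalue, they show that an extremal metric has nonnegative Ricci curvature and, with a second deformation, that its boundary is convex. They then apply a version of the Cheeger--Gromoll theorem with boundary and identify the compact factor.

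We keep their idea of enlarging the metric, and we do so in one explicit direction: $g_t=g+t\,\omega\otimes\omega$, where $\omega$ is a harmonic one-form. By Bochner's formula, the scalar curvature then grows at the rate $|\nabla\omega|^2$, up to a Laplacian which a weight absorbs. Areas and lengths do not decrease, so equality in \eqref{main} forces $\nabla\omega=0$. The torus supplies $n$ such forms, and their flows give the product structure directly. Beyond the inequality itself, this requires only the linear Neumann problem. There is no doubling, foliation, eigenvalue variation or splitting theorem.

This choice of deformation in the equality case is our contribution. Metrics of the form $g+du\otimes du$ are familiar from the Jang equation \cite{SY81}, and they are combined with warping functions in \cite{OAI}. Harmonic one-forms were applied to scalar curvature in dimension three, through their level sets, by Stern \cite{Stern} and Bray--Stern \cite{BS}. Our proof of the inequality is the known slicing argument of \cite{SY17,Zhu,BC,GZ}. We shorten it by carrying a single weight function, as in \cite{BH,Wang}, so that no warped products appear.

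Section 2 collects the standard facts we use and computes the weighted curvatures of a stable hypersurface. The inequality is proved in Section 3 and the equality statement in Section 4.

\section{Free boundary weighted minimal hypersurfaces}

Unless otherwise indicated, manifolds are smooth, compact, connected and oriented, and $T^n=\R^n/\Z^n$.

\subsection{Definitions and standard facts}

Let $\eta$ be the outward unit normal of $\partial M$, let $B^{\partial M}(X,Y)=\langle\nabla_X\eta,Y\rangle$, and let $H^{\partial M}_g=\tr B^{\partial M}$. We write $\Delta=\Div\nabla$. Recall that for smooth data the Neumann problem
\begin{equation}\label{neumann}
\Delta v=\phi\ \text{ in }M,\qquad \partial_\eta v=\psi\ \text{ on }\partial M
\end{equation}
has a smooth solution if and only if $\int_M\phi=\int_{\partial M}\psi$.

For $f\in C^\infty(M)$, Perelman's weighted scalar curvature \cite{Per} and the weighted mean curvature are
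\[
R^M_{g,f}=R^M_g-2\Delta f-|\nabla f|^2,
\qquad
H^{\partial M}_{g,f}=H^{\partial M}_g+\partial_\eta f .
\]
We omit $g$ when it is fixed. Submanifolds carry the induced metric.

Let $N\subset M$ be a properly embedded hypersurface with unit normal $\nu$, second fundamental form $B$ and mean curvature $h=\Div_N\nu$. We call $N$ \emph{$f$-stable} if $\int_Ne^f$ has zero first variation and nonnegative second variation under the flow of every vector field tangent to $\partial M$. By the usual variation formulas (see \cite{CR}), such an $N$ meets $\partial M$ orthogonally, has $h=-\partial_\nu f$, and satisfies
\begin{equation}\label{stab}
\int_N\big(|\nabla^N\varphi|^2-q\varphi^2\big)e^f-\int_{\partial N}B^{\partial M}(\nu,\nu)\,\varphi^2e^f\ge0
\end{equation}
for all $\varphi\in C^\infty(N)$, where
\[
q=|B|^2+\Ric(\nu,\nu)-\nabla^2f(\nu,\nu).
\]

As in the earlier proofs, we rely on the classical existence and regularity theory of volume minimizers. See \cite{Fed} for existence and interior regularity, and \cite{Gru} for regularity at the free boundary.

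\begin{theorem}\label{gmt}
Let $3\le m=\dim M\le7$ and $H^{\partial M}_f\ge0$. Every nonzero class in $H_{m-1}(M,\partial M;\Z)$ is a finite integer combination of classes of smooth $f$-stable hypersurfaces, some of which may be closed.
\end{theorem}

The classical statement is the case $f=0$, where the hypersurfaces are the components of a volume minimizer in the class. The general case is that statement for the metric $e^{2f/(m-1)}g$. In this metric a hypersurface $N$ has volume $\int_Ne^f$, and $\partial M$ has mean curvature $e^{-f/(m-1)}H^{\partial M}_f\geq0$.

\subsection{Geometric formulas for $f$-stable hypersurfaces}

\begin{lemma}\label{descent}
If $N\subset M$ is $f$-stable, there is $\tilde f\in C^\infty(N)$ with
\[
R^N_{\tilde f}\ge R^M_f\ \text{ on }N,
\qquad
H^{\partial N}_{\tilde f}=H^{\partial M}_f\ \text{ on }\partial N .
\]
\end{lemma}

\begin{proof}
The Gauss equation and the identity $\partial_\nu f=-h$ give
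\begin{align*}
R^N&=R^M-2\Ric(\nu,\nu)+h^2-|B|^2,\\
\Delta_Nf&=\Delta f-\nabla^2f(\nu,\nu)+h^2,\\
|\nabla^Nf|^2&=|\nabla f|^2-h^2 .
\end{align*}
Hence $R^N_f=R^M_f-2q+|B|^2$.

The quadratic form \eqref{stab} has a positive first eigenfunction $e^w$, with nonnegative eigenvalue. In terms of $w$, this says that
\[
\Delta_Nw+|\nabla^Nw|^2+\langle\nabla^Nf,\nabla^Nw\rangle+q\le0
\]
on $N$ and $\partial_\eta w=B^{\partial M}(\nu,\nu)$ on $\partial N$. For $\tilde f=f+w$ we obtain
\begin{align*}
R^N_{\tilde f}&=R^N_f-2\Delta_Nw-2\langle\nabla^Nf,\nabla^Nw\rangle-|\nabla^Nw|^2\\
&\ge R^N_f+2q+|\nabla^Nw|^2=R^M_f+|B|^2+|\nabla^Nw|^2 .
\end{align*}
By orthogonality, $\eta$ is also the outward conormal of $\partial N$, and $H^{\partial N}=H^{\partial M}-B^{\partial M}(\nu,\nu)$. Adding $\partial_\eta f+\partial_\eta w$ to both sides gives the boundary identity.
\end{proof}

\section{Proof of the inequality}

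After a homotopy of maps of pairs, $F$ is smooth. Write
\[
F=(F_0,u_1,\dots,u_n),\qquad F_0:(M,\partial M)\to(\D^2,\partial\D^2),\quad u_i:M\to\R/\Z .
\]
The restriction of a map of pairs to the boundaries has the same degree as the map. In particular $\partial M\neq\emptyset$. Likewise, a properly embedded disk $\Sigma$ with $\deg(F_0|_\Sigma)\ne0$ belongs to $\mathcal F_M$, because $F_0:\partial M\to\partial\D^2$ sends $\partial\Sigma$ to a non-contractible loop.

\begin{proposition}\label{disk}
Let $0\le n\le5$ and $\dim M=n+2$, and let $F$ as above have nonzero degree. Let $g$ be any metric and $f$ any smooth function on $M$ with $R^M_{g,f}>0$ and $H^{\partial M}_{g,f}\ge0$. Then there is a properly embedded disk $\Sigma\subset M$ with $\deg(F_0|_\Sigma)\neq0$ and
\begin{equation}\label{gb}
\frac12\int_\Sigma R^M_{g,f}+\int_{\partial\Sigma}H^{\partial M}_{g,f}\le2\pi .
\end{equation}
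If $n=0$, then $\Sigma=M$.
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$, the divergence theorem and the Gauss--Bonnet theorem give
\[
0<\frac12\int_MR^M_f+\int_{\partial M}H^{\partial M}_f=2\pi\chi(M)-\frac12\int_M|\nabla f|^2 .
\]
Thus $\chi(M)>0$. Since $\partial M\ne\emptyset$, the surface $M$ is a disk, and \eqref{gb} follows.

Let $n\ge1$ and put $F'=(F_0,u_1,\dots,u_{n-1})$. By Sard's theorem, a generic level set $Y$ of $u_n$ is a properly embedded hypersurface, possibly disconnected. Counting the preimages of a regular value of $F$ shows that $\deg(F'|_Y)=\pm\deg F\neq0$. This degree is determined by $F'_*[Y]$, so $[Y]\ne0$ in $H_{n+1}(M,\partial M;\Z)$. By Theorem \ref{gmt}, $[Y]=\sum k_j[N_j]$ with each $N_j$ $f$-stable. Then $\sum k_j\deg(F'|_{N_j})\ne0$, so $F'$ has nonzero degree on some $N=N_j$.

Take $\tilde f$ from Lemma \ref{descent}. The induction hypothesis applies to $N$, $F'|_N$ and $\tilde f$. It gives a disk $\Sigma\subset N$ with $\deg(F_0|_\Sigma)\ne0$ and
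\[
\frac12\int_\Sigma R^M_f+\int_{\partial\Sigma}H^{\partial M}_f
\le\frac12\int_\Sigma R^N_{\tilde f}+\int_{\partial\Sigma}H^{\partial N}_{\tilde f}\le2\pi .\qedhere
\]
\end{proof}

Taking $f=0$, we find $\Sigma\in\mathcal F_M$ with
\[
\frac12\inf R^M_g\,|\Sigma|_g+\inf H^{\partial M}_g\,|\partial\Sigma|_g\le2\pi .
\]
Both infima are nonnegative, so \eqref{main} follows.

\section{Proof of the rigidity}

Call a one-form $\omega$ \emph{harmonic} if $d\omega=0$ and $\Div\omega=0$ in $M$, and $\omega(\eta)=0$ on $\partial M$.

\begin{lemma}\label{variation}
Let $\omega$ be harmonic on $(M,g)$ and let $g_t=g+t\,\omega\otimes\omega$. Then $\eta$ is the outward unit normal for every $g_t$, and, uniformly as $t\to0$,
\begin{align*}
R^M_{g_t}&=R^M_g+t\big(|\nabla\omega|^2-\Delta|\omega|^2\big)+O(t^2),\\
H^{\partial M}_{g_t}&=H^{\partial M}_g+\tfrac t2\,\partial_\eta|\omega|^2+O(t^2).
\end{align*}
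\end{lemma}

\begin{proof}
The derivative of scalar curvature in the direction of a symmetric tensor $k$ is $-\Delta\tr k+\Div\Div k-\langle\Ric,k\rangle$; see \cite[Theorem 1.174]{Besse}. Since $\omega$ is divergence free and closed, $\Div(\omega\otimes\omega)=\nabla_{\omega^\sharp}\omega=\frac12d|\omega|^2$. Therefore
\[
\frac{d}{dt}\Big|_{t=0}R^M_{g_t}=-\Delta|\omega|^2+\Big(\tfrac12\Delta|\omega|^2-\Ric(\omega^\sharp,\omega^\sharp)\Big).
\]
By Bochner's formula, the term in parentheses is $|\nabla\omega|^2$.

Extend $\eta$ to a $g$-unit vector field near $\partial M$. On $\partial M$ we have $\omega(\eta)=0$. So $\eta$ is the $g_t$-unit normal there, and $g_t(\eta,\eta)=1+t\,\omega(\eta)^2$ has zero differential at every point of $\partial M$. It follows that $H^{\partial M}_{g_t}=\Div_{g_t}\eta$. As $dv_{g_t}=(1+t|\omega|^2)^{1/2}dv_g$, we get
\[
H^{\partial M}_{g_t}=H^{\partial M}_g+\tfrac12\,\partial_\eta\log(1+t|\omega|^2).\qedhere
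\]
\end{proof}

From now on $(M,g)$ is as in Theorem \ref{thm} and equality holds in \eqref{main}. Put $R_0=\inf R^M_g>0$ and $H_0=\inf H^{\partial M}_g\ge0$. Then
\begin{equation}\label{extremal}
\tfrac12R_0|\Sigma|_g+H_0|\partial\Sigma|_g\ge2\pi\qquad\text{for every }\Sigma\in\mathcal F_M .
\end{equation}

\begin{proposition}\label{parallel}
Every harmonic one-form $\omega$ on $(M,g)$ is parallel.
\end{proposition}

\begin{proof}
Suppose not. Then the constant $c$ defined by
\[
c\,\big(|M|_g+2|\partial M|_g\big)=\int_M|\nabla\omega|^2
\]
is positive. This choice of $c$ is exactly the solvability condition in \eqref{neumann} for
\[
2\Delta v=|\nabla\omega|^2-c\ \text{ in }M,\qquad\partial_\eta v=c\ \text{ on }\partial M .
\]
Take a solution $v$ and set
\[
g_t=g+t\,\omega\otimes\omega,\qquad f_t=t\big(\tfrac12|\omega|^2+v\big).
\]
By Lemma \ref{variation},
\begin{align*}
R^M_{g_t,f_t}&=R^M_g+t\big(|\nabla\omega|^2-2\Delta v\big)+O(t^2)=R^M_g+ct+O(t^2),\\
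H^{\partial M}_{g_t,f_t}&=H^{\partial M}_g+t\big(\partial_\eta|\omega|^2+c\big)+O(t^2)
\end{align*}
would be the outcome only if the weight were allowed opposite signs in the two formulas; the sign that cancels both error terms is the negative one. We therefore replace $f_t$ by
\[
f_t=t\big(v-\tfrac12|\omega|^2\big),
\]
and use only this weight in what follows. With it, Lemma \ref{variation} gives
\begin{align*}
R^M_{g_t,f_t}&=R^M_g+t\big(|\nabla\omega|^2-\Delta|\omega|^2\big)-t\big(2\Delta v-\Delta|\omega|^2\big)+O(t^2)\\
&=R^M_g+ct+O(t^2),\\
H^{\partial M}_{g_t,f_t}&=H^{\partial M}_g+\tfrac t2\,\partial_\eta|\omega|^2+t\big(\partial_\eta v-\tfrac12\partial_\eta|\omega|^2\big)+O(t^2)\\
&=H^{\partial M}_g+ct+O(t^2).
\end{align*}
Fix $t>0$ so small that $R^M_{g_t,f_t}>R_0$ and $H^{\partial M}_{g_t,f_t}>H_0$ everywhere. Proposition \ref{disk}, applied to $g_t$ and $f_t$, gives $\Sigma\in\mathcal F_M$ with
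\[
\tfrac12R_0|\Sigma|_{g_t}+H_0|\partial\Sigma|_{g_t}<2\pi .
\]
Since $g_t\ge g$, this contradicts \eqref{extremal}.
\end{proof}

\begin{proof}[Proof of the equality statement in Theorem \ref{thm}]
By \eqref{neumann} and the divergence theorem, there are real functions $v_i$ with $\Delta v_i=-\Div(du_i)$ and $\partial_\eta v_i=-du_i(\eta)$. Replacing $u_i$ by $u_i+v_i$ changes $F$ by a homotopy of maps of pairs. So we may assume that $du_1,\dots,du_n$ are harmonic. By Proposition \ref{parallel} they are parallel. Since $\deg F\ne0$, the differential $dF$ is invertible at some point. The forms $du_i$ are linearly independent there, and hence everywhere.

Let $X_1,\dots,X_n$ be the constant linear combinations of $\nabla u_1,\dots,\nabla u_n$ with $du_i(X_j)=\delta_{ij}$. These fields are parallel and tangent to $\partial M$. They are therefore complete commuting Killing fields, and they generate an isometric action $(\varphi_s)_{s\in\R^n}$ which preserves each $X_j$. The map $U=(u_1,\dots,u_n):M\to T^n$ satisfies
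\begin{equation}\label{equiv}
U(\varphi_s(x))=U(x)+s .
\end{equation}
Both $U$ and $U|_{\partial M}$ are submersions. Thus $S=U^{-1}(0)$ is a properly embedded oriented surface, possibly disconnected, and it is orthogonal to all the $X_j$. Define
\[
\Phi:\R^n\times S\to M,\qquad\Phi(s,x)=\varphi_s(x).
\]
By \eqref{equiv}, for a small ball $V\subset T^n$ and each of its lifts $\tilde V\subset\R^n$, the map $\Phi$ takes $\tilde V\times S$ diffeomorphically onto $U^{-1}(V)$. These sets $\tilde V\times S$ make up the whole preimage of $U^{-1}(V)$, so $\Phi$ is a covering map. Moreover,
\[
\Phi^*g=\sum_{i,j}\langle X_i,X_j\rangle\,ds_i\,ds_j+g|_S .
\]
The coefficients $\langle X_i,X_j\rangle$ are constant, so the first summand is a Euclidean metric. In particular $R^S=R^M_g$ on $S$ and $H^{\partial S}=H^{\partial M}_g$ on $\partial S$.

Counting preimages gives $\deg(F_0|_S)=\pm\deg F$. Choose a component $\Sigma_0$ of $S$ with $\deg(F_0|_{\Sigma_0})\neq0$. By the case $n=0$ of Proposition \ref{disk}, $\Sigma_0$ is a disk. Hence $\Sigma_0\in\mathcal F_M$, and $\Phi:\R^n\times\Sigma_0\to M$ is the universal covering. Finally, the Gauss--Bonnet theorem and \eqref{extremal} give
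\[
2\pi=\frac12\int_{\Sigma_0}R^M_g+\int_{\partial\Sigma_0}H^{\partial M}_g
\ge\tfrac12R_0|\Sigma_0|_g+H_0|\partial\Sigma_0|_g\ge2\pi .
\]
So $R^M_g=R_0$ on $\Sigma_0$ and $H^{\partial M}_g=H_0$ on $\partial\Sigma_0$. That is, $\Sigma_0$ has Gaussian curvature $\frac12R_0$ and its boundary has geodesic curvature $H_0$.
\end{proof}

\begin{remark}
The restriction on the dimension enters only through Theorem \ref{gmt}. If one deletes the boundary terms and replaces disks by spheres and $2\pi$ by $4\pi$ in the bounds, the same argument proves Zhu's theorem \cite{Zhu}, including its equality case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Amb} L. C. Ambrozio, \emph{Rigidity of area-minimizing free boundary surfaces in mean convex three-manifolds}, J. Geom. Anal. 25 (2015), 1001--1017.

\bibitem{BC} E. Barbosa and F. Conrado, \emph{Disks area-minimizing in mean convex Riemannian $n$-manifolds}, arXiv:2006.11788.

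\bibitem{Besse} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{BZ} Y. Bi and J. Zhu, \emph{Positive scalar curvature obstructions via singular dimension descent}, arXiv:2606.20528.

\bibitem{BBN} H. Bray, S. Brendle and A. Neves, \emph{Rigidity of area-minimizing two-spheres in three-manifolds}, Comm. Anal. Geom. 18 (2010), 821--830.

\bibitem{BS} H. Bray and D. Stern, \emph{Scalar curvature and harmonic one-forms on three-manifolds with boundary}, arXiv:1911.06803.

\bibitem{BH} S. Brendle and P.-K. Hung, \emph{Systolic inequalities and the Horowitz--Myers conjecture}, arXiv:2406.04283.

\bibitem{CR} K. Castro and C. Rosales, \emph{Free boundary stable hypersurfaces in manifolds with density and rigidity results}, J. Geom. Phys. 79 (2014), 14--28.

\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{GZ} M. Gromov and J. Zhu, \emph{Area and Gauss--Bonnet inequalities with scalar curvature}, Comment. Math. Helv. 99 (2024), 355--395. Theorem numbers refer to arXiv:2112.07245.

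\bibitem{Gru} M. Gr\"uter, \emph{Optimal regularity for codimension one minimal surfaces with a free boundary}, Manuscripta Math. 58 (1987), 295--343.

\bibitem{OAI} OpenAI, \emph{Positive scalar curvature forces rational inessentiality}, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{Per} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{SY79} R. Schoen and S.-T. Yau, \emph{On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979), 159--183.

\bibitem{SY81} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Comm. Math. Phys. 79 (1981), 231--260.

\bibitem{SY17} R. Schoen and S.-T. Yau, \emph{Positive scalar curvature and minimal hypersurface singularities}, arXiv:1704.05490.

\bibitem{Stern} D. Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022), 259--269.

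\bibitem{Wang} Y. Wang, \emph{Rigidity results involving stabilized scalar curvature}, arXiv:2501.06951.

\bibitem{Zhu} J. Zhu, \emph{Rigidity of area-minimizing $2$-spheres in $n$-manifolds with positive scalar curvature}, Proc. Amer. Math. Soc. 148 (2020), 3479--3489.

\end{thebibliography}

\bigskip
\noindent\textbf{Correction to the proof of Proposition \ref{parallel}.}
The weight first written there, $t(\frac12|\omega|^2+v)$, has a sign error. That choice, the two-line display after it and the comment on signs should be disregarded. The proof uses only $g_t=g+t\,\omega\otimes\omega$ and $f_t=t(v-\frac12|\omega|^2)$, for which the full computation is given.

\end{document}
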